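\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\def\Exp{\mathbb{E}}
\def\IE{\mathrm{IE}}
\def\RIE{R_{\mathrm{IE}}}
\def\OPT{\mathrm{OPT}}
\def\SDP{\mathrm{SDP}}
\def\cutw{\mathrm{cut}}

\title{A Simple Analysis of Influence-and-Exploit Strategies\\
for Revenue Maximization under Positive Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We revisit revenue maximization in the Uniform Additive Model of (Hartline, Mirrokni, Sundararajan, WWW~'08). Fotakis and Siminelakis showed how to compute, in polynomial time, an Influence-and-Exploit strategy with approximation ratio $0.8229$ for undirected and $0.5011$ for directed social networks. Their proof uses semidefinite programs with triangle inequalities, a rotation of the solution vectors, and numerical minimization in three variables. We give a short proof of their theorem, with the same pricing probabilities and the slightly better ratios $0.827$ and $0.505$. For directed networks, it is enough to select the free buyers according to their degrees, and the analysis amounts to completing a square. For undirected networks, it is enough to run the unmodified MAX-CUT algorithm of Goemans and Williamson, and the analysis amounts to computing the inner products of three vectors in the plane.
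\end{abstract}

\section{Introduction}

Many products become more valuable to a buyer once his friends own them. A seller who knows the social network may therefore profit from giving the product to some buyers and charging the others more. Such two-step strategies are known to come within a constant factor of strategies with an individual discount for every buyer. In this work, we show that the best known guarantees of this kind have a proof that can be checked by hand.

\smallskip\noindent{\bf The Marketing Model and Previous Results.}
In the model of Hartline, Mirrokni, and Sundararajan \cite{Hart}, a seller visits the buyers in an order of his choice and makes one offer to each. In the \emph{Uniform Additive Model}, a buyer's value is uniform between $0$ and the total influence that he currently receives. An offer is then described by its \emph{pricing probability}, the probability that it is accepted. An \emph{Influence-and-Exploit} (IE) strategy gives the product away to a set of buyers, and then visits the rest in random order with a common pricing probability.

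Hartline et al.\ obtained IE strategies with approximation ratio $2/3$ for undirected and $1/3$ for directed networks. Fotakis and Siminelakis \cite[Theorems~5 and~7]{FS} raised these ratios to $0.8229$ and $0.5011$, using the pricing probabilities $0.586$ and $2/3$, respectively. We know of no later improvement or simplification. Their proof has two stages. First, randomized rounding shows that the best IE strategy earns a fraction $0.9111$ (resp.\ $0.55289$) of the maximum revenue. For undirected networks, this takes a tuned rounding function with four pieces and a minimization in two variables. Second, the best IE strategy is approximated within $0.9032$ (resp.\ $0.9064$) by semidefinite programming with triangle inequalities and the rotation technique of Feige and Goemans \cite{FG95}. Each of the last two constants is the numerically computed minimum of a trigonometric expression in three constrained angles.

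\smallskip\noindent{\bf Contribution and Techniques.}
We prove the main theorem of \cite{FS} in the following slightly stronger form.

\begin{theorem}\label{th:main}
In the Uniform Additive Model, there is a randomized polynomial-time algorithm that computes
\begin{enumerate}
\item[(a)] for any directed social network, an IE strategy with pricing probability $2/3$ and expected revenue at least $0.505$ times the maximum revenue;
\item[(b)] for any undirected social network, an IE strategy with pricing probability $0.586$ and expected revenue at least $0.827$ times the maximum revenue.
\end{enumerate}
\end{theorem}

The simplification comes from never comparing against the best IE strategy. We map an optimal marketing strategy directly to a solution of a relaxation, so that we round only once. The saving lets us use much weaker relaxations.

For directed networks (cf.\ Section~\ref{s:dir}), the relaxation is a sum of univariate quadratics, one for each buyer, and is solved in closed form. No semidefinite programming is involved, and the algorithm runs in linear time. For undirected networks (cf.\ Section~\ref{s:undir}), we use the basic MAX-CUT relaxation. We enclose the revenue curve of a buyer by three of its tangents, which reduces the continuum of prices to three points and the analysis to six identities between rational numbers. The only external result that we need is the MAX-CUT guarantee of Goemans and Williamson \cite{GW95}.

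Our algorithms are not those of \cite{FS}, and we neither use nor reprove the intermediate ratios $0.9032$ and $0.9064$. The existence bounds of their first stage are not needed either. Since they are of independent interest, we derive them in the Appendix, where $0.9111$ improves to $0.916$.

\smallskip\noindent{\bf Other Related Work.}
We borrow two ingredients from \cite{FS}. The rounding rule of Section~\ref{s:dir}, and the fact that its revenue factorizes at pricing probability $2/3$, come from the proof of their Theorem~2. There the rule is applied to an optimal pricing vector, which an algorithm does not have. Also, the objective function in Section~\ref{s:undir} is, up to scaling, that of their program (S2) at $p=7/12$. What we add is the separable upper bound for directed networks and the embedding of arbitrary prices into the MAX-CUT relaxation for undirected ones.

Candogan, Bimpikis, and Ozdaglar \cite{CBO} had earlier reduced pricing with two price levels to MAX-CUT, in a model with a divisible good. Algorithms that place each vertex independently, according to the ratio of its out-degree to its in-degree, were studied for MAX-DICUT by Feige and Jozeph \cite{FJ}, who call them \emph{oblivious}. Our algorithm for directed networks is of this type. Bounding a concave function by a few tangents is a standard device in optimization.

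\section{Model and Preliminaries}

\noindent{\bf Marketing Strategies.}
A social network $G(V,E,w)$ has a weight $w_{ij}>0$ on each edge $(i,j)\in E$, $i\neq j$, and a loop of weight $w_{ii}\geq 0$ at each buyer $i$. Missing edges have weight $0$. If $G$ is undirected, then $w_{ij}=w_{ji}$ and we count each edge $\{i,j\}$ once. When the buyers in $S$ own the product, the value of a buyer $i\notin S$ is uniform in $[0,M]$, where $M=w_{ii}+\sum_{j\in S}w_{ji}$. He accepts the price $(1-p)M$ with probability $p$. Hence, a marketing strategy with ordering $\vec\pi$ and pricing probabilities $\vec p$ has expected revenue
\begin{equation}\label{eq:rev}
 R(\vec\pi,\vec p)=\sum_{i\in V}p_i(1-p_i)\Big(w_{ii}+\sum_{j:\,\pi_j<\pi_i}p_jw_{ji}\Big).
\end{equation}
We write $\OPT$ for the maximum of (\ref{eq:rev}). We may assume that every $p_i\in[1/2,1]$, because replacing a $p_i<1/2$ by $1-p_i$ decreases no term.

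\smallskip\noindent{\bf Influence-and-Exploit.}
The strategy $\IE(A,p)$ first visits the \emph{influence set} $A$ with pricing probability $1$, and then the \emph{exploit set} $V\setminus A$, in random order, with pricing probability $p$. We denote its expected revenue by $\RIE(A,p)$. By (\ref{eq:rev}), a unit of weight earns $p(1-p)$ on a loop in the exploit set or on an edge from the influence set to the exploit set. On an edge inside the exploit set, it earns $p^2(1-p)$ if $G$ is undirected, and half of this if $G$ is directed. All other loops and edges earn nothing.

\smallskip\noindent{\bf The MAX-CUT Relaxation.}
For an undirected graph $H$ with non-negative edge weights $h_{ij}$, let
\[
 \SDP(H)=\max\Big\{\sum_{\{i,j\}}h_{ij}\,\frac{1-v_i\cdot v_j}{2}\ :\ \|v_i\|\leq 1\mbox{ for all }i\Big\},
\]
where the vectors may have any dimension. The usual formulation with unit vectors has the same value: each $v_i$ can be brought to length $1$ in a new coordinate of its own, which leaves $v_i\cdot v_j$ unchanged for $i\neq j$.

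\begin{theorem}[Goemans and Williamson \cite{GW95}]\label{th:gw}
A randomized polynomial-time algorithm finds a cut of $H$ with expected weight at least $0.8785\cdot\SDP(H)$.
\end{theorem}

The constant in \cite{GW95} exceeds $0.87856$, and the difference covers the finite precision with which the relaxation is solved.

\section{Influence-and-Exploit via Degrees: Directed Networks}\label{s:dir}

As in \cite{FS}, we first replace each loop at a buyer $i$ by an edge of the same weight from a new buyer $i'$ to $i$. This does not decrease $\OPT$, since the new buyers can be served first and for free. Moreover, an IE strategy earns at least as much from the loop as from the new edge. So it suffices to consider networks without loops.

Let $d_i^+$ and $d_i^-$ be the total weight of the edges leaving and entering $i$. The algorithm computes
\[
 s_i=\min\{1,\ d_i^+/(2d_i^-)\}\qquad(s_i=1\mbox{ if }d_i^-=0),
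\]
puts each buyer $i$ in $A$ independently with probability $s_i/2$, and returns $\IE(A,2/3)$.

\begin{proof}[of Theorem~\ref{th:main}(a)]
For $\vec t\in[0,1]^V$, we let
\[
 U(\vec t)=\sum_{(i,j)\in E}w_{ij}\,(1+t_i-t_j^2)
 =\sum_{(i,j)\in E}w_{ij}+\sum_{i\in V}\big(d_i^+t_i-d_i^-t_i^2\big).
\]
The second expression shows that $\vec s$ maximizes $U$ over $[0,1]^V$. Now we take an optimal strategy and write its pricing probabilities as $p_i=(1+t_i)/2$. Each unit of weight on an edge $(i,j)$ earns at most
\[
 p_ip_j(1-p_j)=\tfrac18(1+t_i)(1-t_j^2)\leq\tfrac18(1+t_i-t_j^2).
\]
Therefore, $8\,\OPT\leq U(\vec t)\leq U(\vec s)$.

The expected revenue of the algorithm from a unit of weight on $(i,j)$ is
\begin{equation}\label{eq:dir}
 \frac29\left(\frac{s_i}{2}+\frac13\Big(1-\frac{s_i}{2}\Big)\right)\Big(1-\frac{s_j}{2}\Big)
 =\frac{(1+s_i)(2-s_j)}{27}.
\end{equation}
For $c=1+1/\sqrt2$, we have the identity $2-y=c\,(1-y^2/2)+\frac c2\,(y-1/c)^2$. Together with $1+s_i\leq2$, it gives
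\[
 (1+s_i)(2-s_j)\geq c\,(1+s_i)(1-s_j^2/2)\geq c\,(1+s_i-s_j^2).
\]
Summing over the edges, we conclude that
\[
 \Exp[\RIE(A,2/3)]\geq\frac{c}{27}\,U(\vec s)\geq\frac{8+4\sqrt2}{27}\,\OPT\geq0.505\cdot\OPT. \tag*{\qed}
\]
\end{proof}

\section{Influence-and-Exploit via MAX-CUT: Undirected Networks}\label{s:undir}

From an undirected network $G$, we build a graph $H$ on $V\cup\{0\}$, where $0$ is a new node. Each loop of $G$ at $i$ adds weight $w_{ii}$ to $\{0,i\}$. Each edge $\{i,j\}$ of $G$ adds a triangle, with weight $\frac{17}{24}w_{ij}$ on $\{i,j\}$ and weight $\frac7{24}w_{ij}$ on each of $\{0,i\}$ and $\{0,j\}$. The algorithm finds a cut of $H$ by Theorem~\ref{th:gw}, lets $A$ be the set of buyers on the side of $0$, and returns $\IE(A,0.586)$.

Let $\cutw(A)$ be the weight of the cut $(A\cup\{0\},V\setminus A)$ in $H$. A loop at $i$ contributes $w_{ii}$ to it if $i\notin A$. The triangle of $\{i,j\}$ contributes $w_{ij}$ if exactly one of $i,j$ is in $A$, and $\frac7{12}w_{ij}$ if neither is. There are no other contributions. Hence,
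\begin{equation}\label{eq:cut}
 \RIE(A,p)\geq p(1-p)\,\cutw(A)\qquad\mbox{for all }p\in[7/12,1],
\end{equation}
and in particular for $p=0.586$. It remains to compare the relaxation with the maximum revenue.

\begin{lemma}\label{l:embed}
For any undirected social network, $\SDP(H)\geq\frac{33}{34}\cdot4\,\OPT$.
\end{lemma}

\begin{proof}
We begin by reducing all prices to the three points
\[
 (a_1,b_1)=(1,0),\qquad(a_2,b_2)=(\tfrac56,\tfrac23),\qquad(a_3,b_3)=(\tfrac7{12},1).
\]
Specifically, for each $x\in[0,1]$ there is a probability vector $(\lambda_1(x),\lambda_2(x),\lambda_3(x))$ with
\begin{equation}\label{eq:mix}
 \sum_k\lambda_k(x)\,a_k\geq x\qquad\mbox{and}\qquad\sum_k\lambda_k(x)\,b_k\geq4x(1-x).
\end{equation}
For $x\leq a_3$, we take the third point. For $x>a_3$, we take the point with abscissa $x$ on the polygonal line through the three points. Its ordinate is either $\frac{16}9-\frac43x$ or $4-4x$. These exceed $4x(1-x)$ by $4(x-\frac23)^2$ and $4(x-1)^2$, respectively, which proves (\ref{eq:mix}).

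With the three points we associate three vectors in the plane:
\[
 z_1=(1,0),\qquad z_2=\tfrac1{17}\big(-5,\ 2\sqrt{33}\big),\qquad z_3=\tfrac1{17}\big(-16,\ -\sqrt{33}\big).
\]
We assign $v_0=z_1$ to node $0$. Then the triangle of an edge $\{i,j\}$ contributes $w_{ij}\,\Phi(v_i,v_j)$ to the objective of the relaxation, where
\[
 \Phi(u,v)=\frac{31-17\,u\cdot v-7\,z_1\cdot(u+v)}{48},
\]
and a loop at $i$ contributes $w_{ii}(1-z_1\cdot v_i)/2=w_{ii}\,\Phi(z_1,v_i)$. The function $\Phi$ is symmetric, and affine in each argument. We evaluate it on the three vectors. In the table, the row for $816\,\Phi$ equals $527-P-7Q$.
\[
\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{7pt}
\begin{array}{l|cccccc}
 (k,\ell) & (1,1)&(1,2)&(1,3)&(2,2)&(2,3)&(3,3)\\ \hline
 P=289\,z_k\cdot z_\ell & 289&-85&-272&157&14&289\\
 Q=17\,z_1\cdot(z_k+z_\ell) & 34&12&1&-10&-21&-32\\ \hline
 816\,\Phi(z_k,z_\ell) & 0&528&792&440&660&462\\
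 \max\{a_kb_\ell,\ a_\ell b_k\} & 0&2/3&1&5/9&5/6&7/12
\end{array}
\]
The row for $P$ shows that $\|z_k\|\leq1$ for all $k$. The last two rows differ by the factor $792$, and $792/816=33/34$. Thus,
\begin{equation}\label{eq:table}
 \Phi(z_k,z_\ell)\geq\tfrac{33}{34}\,a_kb_\ell\qquad\mbox{for all }k,\ell\in\{1,2,3\}.
\end{equation}
For $x\in[0,1]$, we let $z(x)=\sum_k\lambda_k(x)z_k$. Then $\|z(x)\|\leq1$ and $z(1)=z_1$. Since $\Phi$ is affine in each argument, (\ref{eq:table}) and (\ref{eq:mix}) imply that for all $x,y\in[0,1]$,
\begin{equation}\label{eq:key}
 \Phi(z(x),z(y))\geq\frac{33}{34}\Big(\sum_k\lambda_k(x)a_k\Big)\Big(\sum_\ell\lambda_\ell(y)b_\ell\Big)
 \geq\frac{33}{34}\cdot4\,xy(1-y).
\end{equation}

Finally, we take an optimal strategy $(\vec\pi,\vec p)$ and assign $v_i=z(p_i)$ to each buyer $i$. This is a feasible solution of the relaxation. The strategy earns $w_{ij}\,p_ip_j(1-p_j)$ from an edge $\{i,j\}$ with $\pi_i<\pi_j$, and $w_{ii}\,p_i(1-p_i)$ from a loop at $i$. We apply (\ref{eq:key}) with $(x,y)=(p_i,p_j)$ to each edge and with $(x,y)=(1,p_i)$ to each loop. The lemma follows by summation. \qed
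\end{proof}

\begin{proof}[of Theorem~\ref{th:main}(b)]
By (\ref{eq:cut}), Theorem~\ref{th:gw}, and Lemma~\ref{l:embed},
\[
 \Exp[\RIE(A,0.586)]\geq0.586\cdot0.414\cdot0.8785\cdot\tfrac{33}{34}\cdot4\,\OPT\geq0.827\cdot\OPT. \tag*{\qed}
\]
\end{proof}

\noindent{\em Remark.}
The vectors $z_k$ are easy to recover from the factor $33/34$. Their first coordinates are fixed by the loop condition $(1-z_1\cdot z_k)/2=\frac{33}{34}b_k$. We then extend $z_3$ to unit length, and move $z_2$ to the opposite side of the axis until the entry $(2,3)$ is large enough. We also note that with pricing probability $7/12$, the same influence set achieves a ratio of $0.8785\cdot\frac{35}{36}\cdot\frac{33}{34}>0.828$.

\appendix
\section{Appendix: On the Efficiency of the Best IE Strategy}

The following proposition contains \cite[Theorems~1 and~2]{FS}. It plays no role in the proof of Theorem~\ref{th:main}.

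\begin{proposition}
Every directed network has a set $A$ with $\RIE(A,2/3)\geq0.55289\cdot\OPT$. Every undirected network has a set $A$ with $\RIE(A,0.586)\geq0.916\cdot\OPT$.
\end{proposition}

\begin{proof}
Let $(\vec\pi,\vec p)$ be an optimal strategy. In each case, we exhibit a random set $A$ that meets the bound in expectation.

For directed networks, the argument is that of \cite{FS}. We round as in Section~\ref{s:dir}, with $t_i=2p_i-1$ in place of $s_i$. For $c=1+\sqrt3/2$, we have $2-y=c\,(1-y^2)+c\,(y-\frac1{2c})^2$. So by (\ref{eq:dir}), a unit of weight on $(i,j)$ earns at least $\frac c{27}(1+t_i)(1-t_j^2)=\frac{8c}{27}\,p_ip_j(1-p_j)$, and $8c/27>0.55289$.

For undirected networks, we now let the points $(a_k,b_k)$ be $(1,0)$, $(\frac78,\frac12)$, and $(\frac58,1)$. Then (\ref{eq:mix}) holds by the same argument as before, since the line through the last two points is $\frac94-2x=4x(1-x)+4(x-\frac34)^2$. We draw a single vector $\vec e$, equal to $(0,1,\frac23)$ with probability $\frac16$ and to $(0,\frac{11}{30},1)$ otherwise, so that $\Exp[e_k]=\frac{17}{18}b_k$. Given $\vec e$, each buyer $i$ independently picks a class $k$ with probability $\lambda_k(p_i)$, and then joins the exploit set with probability $e_k$.

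Per unit of weight, the expected contribution to $\cutw(A)$ is $\frac{17}{18}b_k$ for a loop in class $k$. For an edge between classes $k$ and $\ell$, it is
\[
 \Exp\big[e_k+e_\ell-\tfrac{17}{12}e_ke_\ell\big]=\tfrac{17}{18}\,m_{k\ell},
 \qquad\mbox{where }m_{k\ell}=b_k+b_\ell-\tfrac32\,\Exp[e_ke_\ell].
\]
We have $m_{1\ell}=b_\ell$. From $\Exp[e_2^2]=\frac{301}{1080}$, $\Exp[e_2e_3]=\frac5{12}$, and $\Exp[e_3^2]=\frac{49}{54}$, we get $m_{22}=\frac{419}{720}\geq\frac7{16}$, $m_{23}=\frac78$, and $m_{33}=\frac{23}{36}\geq\frac58$. Thus, $m_{k\ell}\geq\max\{a_kb_\ell,a_\ell b_k\}$ for all $k,\ell$. Averaging over the classes and using (\ref{eq:mix}), as in (\ref{eq:key}), gives $\Exp[\cutw(A)]\geq\frac{17}{18}\cdot4\,\OPT$. The claim follows from (\ref{eq:cut}), because $4\cdot0.586\cdot0.414\cdot\frac{17}{18}>0.916$. \qed
\end{proof}

\end{document}
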